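\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bn}{\mathbb{B}^n}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\nl}[1]{\|#1\|_{\lambda}}
\newcommand{\nd}[1]{\|#1\|_{H^{-1}}}
\newcommand{\ip}[1]{\langle #1\rangle_{\lambda}}
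\newcommand{\Hp}{$(\mathbf{H}_+)$}
\newcommand{\Hm}{$(\mathbf{H}_-)$}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Struwe's decomposition on the hyperbolic space]{Sharp quantitative stability of Struwe's decomposition on the hyperbolic space: the full range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-negative almost solutions of the Poincar\'e-Sobolev equation
\[
-\Delta_{\bn}u-\la u=|u|^{p-1}u
\]
split into hyperbolic bubbles and concentrating Aubin-Talenti bubbles. Bhakta, Ganguly, Karmakar and Mazumdar proved that near a sum of hyperbolic bubbles the remainder is linear in the residual $\Gamma$ if and only if $p>2$. Wei, Yan and Yang treated one bubble of each kind.

We find the optimal rate for all $n\ge3$, $1<p\le\frac{n+2}{n-2}$ and $\la\le\frac{(n-1)^2}{4}$, with arbitrarily many bubbles of both kinds. Whenever hyperbolic bubbles exist, the rate is $\Gamma$, $\Gamma|\log\Gamma|^{1/2}$ or $\Gamma^{p/2}$ according as $p>2$, $p=2$ or $p<2$. When they do not exist, the self-interaction of a bubble can cancel the attraction of the others and different optimal rates appear, such as $\Gamma^{\frac{n+2}{2(n-1)}}$ for $n\ge7$. The estimates hold for all non-negative functions of bounded energy, with no exceptional value of $\la$.
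\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is about the distance from an almost solution of the Poincar\'e-Sobolev equation to the sums of bubbles. We work in the ball model $\bn$ of the hyperbolic space, with metric $(\frac{2}{1-|x|^2})^2dx^2$ and distance $d$.

\subsection{The Poincar\'e-Sobolev inequality}
Throughout,
\[
n\ge3,\qquad 1<p\le 2^\star-1=\tfrac{n+2}{n-2},\qquad \la\le\la_1:=\tfrac{(n-1)^2}{4}.
\]
In this range Mancini and Sandeep \cite{MS} proved that
\begin{equation}\label{PS}
S_{\la,p}\|u\|_{L^{p+1}}^2\le\nl u^2:=\int_{\bn}\big(|\nabla_{\bn}u|^2-\la u^2\big)\,dv_{\bn},\qquad u\in C_c^\infty(\bn),
\end{equation}
with $S_{\la,p}>0$. Let $\HH$ be the completion of $C_c^\infty(\bn)$ in this norm, and $\nd\cdot$ the dual norm. The space $\HH$ is $H^1(\bn)$ if $\la<\la_1$ and is larger if $\la=\la_1$. With $L=-\Delta_{\bn}-\la$, the Euler-Lagrange equation and its residual are
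\begin{equation}\label{EL}
Lu=|u|^{p-1}u,\qquad \Gamma(u):=\nd{Lu-|u|^{p-1}u}.
\end{equation}
Put $\la_*=\frac{n(n-2)}4$ if $n\ge4$ and $\la_*=1$ if $n=3$. There are two regimes:
\[
(\mathbf H_+)\quad p<2^\star-1\ \text{ or }\ \la>\la_*,\qquad\qquad
(\mathbf H_-)\quad p=2^\star-1\ \text{ and }\ \la\le\la_*.
\]

\begin{known}[Mancini-Sandeep \cite{MS}]\label{thMS}
Under \Hp, inequality \eqref{PS} has a positive radial extremal $\calu\in\HH$ solving \eqref{EL}, and every positive solution in $\HH$ is one of the \emph{hyperbolic bubbles} $\calu[z]=\calu(d(\cdot,z))$, $z\in\bn$. Under \Hm{} there is no positive solution in $\HH$.
\end{known}

\subsection{The stability problem in the Euclidean space}
Let $\ka=\frac{n-2}2$. The positive solutions of $-\Delta U=U^{2^\star-1}$ in $\rn$ are the translates of the Aubin-Talenti bubbles \cite{CGS}
\[
U_\eps(x)=\eps^{-\ka}U(x/\eps),\qquad U(y)=(n(n-2))^{\ka/2}(1+|y|^2)^{-\ka}.
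\]
By Struwe's theorem \cite{St}, non-negative almost solutions of bounded energy are close to sums of such bubbles. Set
\[
\ell(t)=\log(e+1/t),\qquad
\zeta(t)=\begin{cases}t,&p>2,\\ t\,\ell(t)^{1/2},&p=2,\\ t^{p/2},&p<2.\end{cases}
\]
For one bubble the distance is linear in the residual (Ciraolo-Figalli-Maggi \cite{CFM}). For several bubbles the optimal rate is $\zeta$, with $p=2^\star-1$. This is due to Figalli and Glaudo \cite{FG} for $n\le5$ and to Deng, Sun and Wei \cite{DSW} for $n\ge6$.

Chen, Fan and Liao \cite{CFL} solved the corresponding problem for the subcritical scalar field equation. Chen, Kim and Wei \cite{CKW} treated the Brezis-Nirenberg problem in two situations: several interior bubbles whose interactions all have the same sign, and one bubble approaching the boundary. In the second, terms of opposite signs compete and produce the exponents $\frac{n-2}{n-1}$ and $\frac{n+2}{2(n-1)}$. They left such a competition among several bubbles as an open problem.

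\subsection{Known results in the hyperbolic space}
The results in this subsection all assume \Hp{} and $\la<\la_1$. Bhakta and Sandeep \cite{BS} proved the analogue of Struwe's theorem. For $p=2^\star-1$ their decomposition contains localized Aubin-Talenti bubbles as well as hyperbolic ones. The linear estimate near one hyperbolic bubble is in \cite{BGKM1}. Our starting point is the following result.

\begin{known}[Bhakta-Ganguly-Karmakar-Mazumdar \cite{BGKM}]
Let $p>2$ and $N\ge2$. If $u$ is close to a sum of $N$ weakly interacting hyperbolic bubbles, then $\nl{u-\sum_{i=1}^N\calu[z_i]}\le C\,\Gamma(u)$ for suitable $z_i$. This fails for $1<p\le2$.
\end{known}

The rate for $p\le2$, and hence for every $p$ when $n\ge6$, was left open in \cite{BGKM}, where the Euclidean rate is predicted. Aubin-Talenti bubbles were avoided there by fixing the energy and excluding countably many $\la$. Recently Wei, Yan and Yang \cite{WYY} found the sharp rate near the sum of exactly one hyperbolic and one Aubin-Talenti bubble. It is $t\,\ell(t)^{1/2}$ for $n=6$ and linear otherwise. For larger configurations containing Aubin-Talenti bubbles their results are qualitative.

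\subsection{Main results of the article}
Let $p=2^\star-1$. Fix a smooth non-increasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Let $\tau_z$ be the hyperbolic translation taking $0$ to $z$. For $0<\eps\le\frac12$ put
\[
V_{0,\eps}(x)=\chi(d(x,0))\Big(\frac{1-|x|^2}2\Big)^{\ka}U_\eps(x),\qquad
V_{z,\eps}=V_{0,\eps}\circ\tau_z^{-1},\qquad W_{z,\eps}=L^{-1}(V_{z,\eps}^p).
\]
We call $W_{z,\eps}$ a \emph{Euclidean bubble}. It is the projection of the localized bubble of \cite{BS}. With $\mu=\la-\frac{n(n-2)}4$, its self-interaction is measured by
\[
s(\eps)=\begin{cases}\eps^{n-2},&\mu=0,\ \text{ or }\ n=3\text{ and }\la<1,\\
\eps^2\ell(\eps),&n=4\text{ and }\mu\ne0,\\ \eps^2,&\text{otherwise.}\end{cases}
\]

\begin{definition}
A \emph{sum of type $(N_1,N_2)$} is a sum $\sigma=\sum_{i=1}^NW_i$ of $N_1$ hyperbolic and $N_2$ Euclidean bubbles, $N=N_1+N_2$. Necessarily $N_2=0$ if $p<2^\star-1$, and $N_1=0$ under \Hm. We set
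\[
Q_{ik}=\ip{W_i,W_k}>0,\qquad \Theta(\sigma)=\sum_{i<k}Q_{ik}+\sum_{W_i\text{ Euclidean}}s(\eps_i),
\]
and call $\sigma$ \emph{$\delta$-interacting} if $\Theta(\sigma)\le\delta$. The set of all sums of all types, including $0$, is denoted by $\M$.
\end{definition}

\begin{theorem}\label{main1}
Assume \Hp{} and fix a type $(N_1,N_2)$ with $N\ge1$. There are $\delta,C>0$, depending only on $n,p,\la,N$, with the following property. If $u\in\HH$ is within distance $\delta$ of a $\delta$-interacting sum of this type, then there is a sum $\sigma$ of the same type such that
\[
\nl{u-\sigma}\le C\,\zeta(\Gamma(u)),\qquad \Theta(\sigma)\le C\,\Gamma(u).
\]
If $N=1$, or if $N_1=N_2=1$ and $n\ge7$, then $\zeta(t)$ can be replaced by $t$.
\end{theorem}

Under \Hm{} the answer is different. Define $\xi(t)$ by the following table.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccc}
&n=3&n=4&n=5&n=6&n\ge7\\\hline
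\la<\la_*&t&t^{2/3}\ell(t)^{-1}&t^{3/4}&t^{4/5}\ell(t)^{1/2}&t^{\frac{n+2}{2(n-1)}}\\
\la=\la_*&t^{2/3}&t\,\ell(t)^{1/2}&t^{7/8}&t^{4/5}&t^{\frac{n+2}{2(n-1)}}
\end{array}
\]
Under \Hm{} let $\omega=\xi$ and $\beta=\frac{n-1}{n-2}$, except that $\beta=\frac32$ if $(n,\la)=(3,1)$. Under \Hp{} let $\omega=\zeta$ and $\beta=1$.

\begin{theorem}\label{main2}
Assume \Hm{} and let $N\ge1$. There are $\delta,C>0$, depending only on $n,\la,N$, with the following property. If $u\in\HH$ is within distance $\delta$ of a $\delta$-interacting sum of type $(0,N)$, then there is a sum $\sigma$ of this type such that
\[
\nl{u-\sigma}\le C\,\xi(\Gamma(u)),\qquad \Theta(\sigma)^\beta\le C\,\Gamma(u).
\]
\end{theorem}

\begin{corollary}\label{global}
For all $n\ge3$, $1<p\le2^\star-1$, $\la\le\la_1$ and $K>0$ there is $C>0$ such that every non-negative $u\in\HH$ with $\nl u\le K$ satisfies
\[
\dist(u,\M)\le C\,\omega(\Gamma(u)).
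\]
\end{corollary}

\begin{theorem}\label{sharp}
The rates in Theorem \ref{main1} are optimal for every type, and those in Theorem \ref{main2} are optimal for every $N\ge2$. That is, let $\omega_0$ be the rate given there for the type in question ($t$, $\zeta$ or $\xi$). Then there are $u_m\ge0$ and sums $\sigma_m$ of this type with $\Theta(\sigma_m)+\nl{u_m-\sigma_m}\to0$ and
\[
\dist(u_m,\M)\ge C^{-1}\omega_0(\Gamma(u_m))>0.
\]
\end{theorem}

\begin{remark}
For $\la<\la_1$, Theorem \ref{main1} was known for type $(1,0)$ \cite{BGKM1}, for type $(N,0)$ with $p>2$ \cite{BGKM}, and for type $(1,1)$ \cite{WYY}. The projection in \cite{WYY} is taken without the cut-off $\chi$. This changes $W_{z,\eps}$ by $O(\eps^{\frac{n+2}2})$ in $\HH$, which does not affect the upper bounds. Cruder approximate bubbles can give other rates, as observed in \cite{CKW}.
\end{remark}

\begin{remark}
For $p=2^\star-1$ and $\mu=0$, equation \eqref{EL} is conformally equivalent to $-\Delta v=|v|^{p-1}v$ in $H^1_0$ of the Euclidean unit ball. Corollary \ref{global} is then the sharp form of Struwe's theorem in the ball, with no restriction on the positions of the bubbles. For $\la=\la_1$, inequality \eqref{PS} is equivalent to the Hardy-Sobolev-Maz'ya inequality on a half-space with the optimal Hardy constant.
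\end{remark}

\subsection{Main difficulties and strategy of the proof}
\begin{itemize}
\item We write $u=\sigma+\rho$, bound $\rho$ by $\Gamma(u)+\Gamma(\sigma)$, and test the equation with the derivatives of the bubbles. This is the scheme of \cite{FG,DSW}. As in \cite{CFL}, only the energy norm of $\rho$ is used, here also in the critical case $n=6$.

\item The error $\Gamma(\sigma)$ must be estimated sharply for pairs of bubbles of any kind, in any relative position. Lemma \ref{super} does this for any two positive supersolutions of $L$. It combines a classical truncation inequality from potential theory with the Hardy weight that Devyver, Fraas and Pinchover \cite{DFP} associate with two supersolutions. No spectral gap is needed, so $\la=\la_1$ is allowed.

\item Under \Hp{} the relevant interactions have the same sign. The Euclidean bubbles are treated in order of concentration, as in \cite{Ba,FG}. The hyperbolic ones are then removed one at a time by choosing an extreme centre, an idea from \cite{BGKM}.

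\item Under \Hm{} the leading terms of all the dilation equations can cancel at once. We show that the strongest interactions then occur among bubbles of comparable scales at comparable distances, and that one of these bubbles feels a definite translation force. In low dimensions the same cancellation also reduces $\Gamma(\sigma)$. This accounts for the irregular entries in the table.
\end{itemize}

Section \ref{s2} collects basic facts. Sections \ref{s3} and \ref{s4} study one bubble and pairs of bubbles. Section \ref{s5} proves Theorems \ref{main1} and \ref{main2} and Corollary \ref{global}, using results proved in Sections \ref{s6}--\ref{s8}. Section \ref{s9} proves Theorem \ref{sharp}. The appendix proves the non-degeneracy of $\calu$ for $\la=\la_1$.

\subsection{Notations}
\begin{itemize}
\item $q=p+1$ and $q'=q/p$. Integrals and the norms $\|\cdot\|_r$ refer to $dv_{\bn}$, and $B(z,r)$ is a geodesic ball.
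\item Constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $n,p,\la,N$ and on fixed exponents. Quantities related by $\approx$ have the same sign.
\item We fix $\gamma$ with $1<\gamma<\min\{2,q/2\}$, and with $\gamma>\beta$ unless $\beta=2$. Note that $\beta=2$ only if $n=3$, $p=5$ and $\la<1$.
\end{itemize}

\section{Basics on the hyperbolic space}\label{s2}

Radial functions are written as functions of the distance $r$ to their centre. Let
\[
c=\tfrac12\big(n-1+\sqrt{(n-1)^2-4\la}\big).
\]
Let $\varphi>0$ be the radial solution of $L\varphi=0$ with $\varphi(0)=1$, and let $G(d(x,y))$ be the kernel of $L^{-1}$. It is classical that $\varphi\approx e^{-(n-1-c)r}$, with an extra factor $1+r$ if $\la=\la_1$, and that
\begin{equation}\label{green}
G\approx r^{2-n}\ \ (r\le1),\qquad G\approx e^{-cr}\ \ (r\ge1),\qquad -G'\approx G\coth r.
\end{equation}
For radial $F$ we have
\begin{equation}\label{newton}
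L^{-1}F(r)=G(r)\int_{B(0,r)}\varphi F+\varphi(r)\int_{B(0,r)^c}GF,
\end{equation}
and the derivative is obtained by replacing the factors $G(r),\varphi(r)$ with $G'(r),\varphi'(r)$.

For a positive $w\in C^2$ and $\phi\in C_c^\infty$, integration by parts gives
\begin{equation}\label{gs}
\nl\phi^2=\int w^2|\nabla(\phi/w)|^2+\int\frac{Lw}w\phi^2.
\end{equation}
With $w=\varphi$, this and \eqref{PS} show that $\HH$ embeds continuously in $H^1_{\rm loc}$, and that $u^\pm\in\HH$ and $\ip{u^+,u^-}=0$ for $u\in\HH$. In particular $|g_1|\le g_2$ implies $\nd{g_1}\le\nd{g_2}$. By \eqref{PS}, $\nd g\lesssim\|g\|_{q'}$, and $\Gamma$ is Lipschitz on bounded subsets of $\HH$.

If $A\in C^2$ and $LA\ge0$, then the spherical mean $\bar A$ about a point $z$ satisfies $(\varphi^2\sinh^{n-1}r\,(\bar A/\varphi)')'\le0$. So $\bar A/\varphi$ is non-increasing, and
\begin{equation}\label{mean}
\int gA\le A(z)\int g\varphi\qquad\text{for every $g\ge0$ radial about }z.
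\end{equation}

\begin{lemma}\label{decay}
Let $v\not\equiv0$ be a coefficient in the spherical harmonic expansion of an element of $\HH$. Then $|v|\lesssim_v\sqrt{G\varphi}$. If moreover $Lv=bv$ on $(0,\infty)$, with $b$ continuous and decaying exponentially, then $v/G$ and $v'/G'$ have the same finite non-zero limit at infinity. This applies to $v=\calu$.
\end{lemma}

\begin{proof}
The ratio $G/\varphi$ is a multiple of $\int_r^\infty\varphi^{-2}\sinh^{1-n}t\,dt$. So the bound follows from \eqref{gs} with $w=\varphi$ and the Cauchy-Schwarz inequality. By standard ODE asymptotics, $Lv=bv$ has two solutions asymptotic to $G$ and to $\varphi$, the first together with its derivative. The bound excludes the second, because $\varphi/G\to\infty$. It also shows that $b=\calu^{p-1}$ decays exponentially.
\end{proof}

\section{Estimates for one bubble}\label{s3}

A hyperbolic bubble is given the scale $\eps=1$, and for it we put $V=W=\calu[z]$. For a bubble of either kind let $r=d(\cdot,z)$ and
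\[
F=V^p=LW,\qquad H=W-V,\qquad E=W^p-F.
\]
The symbol $\partial$ stands for a \emph{translation} or, for a Euclidean bubble, for the \emph{dilation} $\eps\partial_\eps$. A translation is $\eps$ times the derivative in $z$ along a unit vector. The dilation is also denoted by a dot. For a Euclidean bubble, the definition and conformal covariance give
\begin{equation}\label{V}
\begin{gathered}
V+|\partial V|\lesssim\eps^\ka(\eps+r)^{2-n}\mathbf 1_{r\le2},\qquad |\dot F|\lesssim F,\\
V\approx\eps^\ka(\eps+r)^{2-n}\quad\text{and}\quad LH=\mu V\qquad\text{for }r<1.
\end{gathered}
\end{equation}

\begin{lemma}\label{one}
Every bubble satisfies the following.
\begin{itemize}
\item[(a)] $W\approx\eps^\ka G(\eps+r)$ and $|W'|\lesssim W\coth(\eps+r)$. Also $-W'\approx W\coth r$ for $r\ge C\eps$.
\item[(b)] $\int F\varphi\approx\int_{B(z,\eps)}F\approx\eps^\ka$, and $\int_{r>R\eps}F\varphi\lesssim R^{-2}\eps^\ka$ for $R\ge1$.
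\item[(c)] $V+|\partial V|+|\partial W|\lesssim W$ and $\nl W\approx1$.
\end{itemize}
\end{lemma}

\begin{proof}
For a hyperbolic bubble use Lemma \ref{decay} and $p>1$. For a Euclidean bubble, \eqref{V} gives (b) and
\[
\int_{B(z,r)}\varphi F\approx\eps^\ka\min\{1,r/\eps\}^n,\qquad
\int_{B(z,r)^c}GF\lesssim\eps^{\ka+2}(\eps+r)^{-n}\mathbf 1_{r\le2}.
\]
The last integral is $\approx\eps^{-\ka}$ for $r\le\eps$. Since $|\varphi'|\lesssim r$ on $[0,2]$, (a) follows from \eqref{green} and \eqref{newton}. Part (c) follows from (a), \eqref{V} and the positivity of $L^{-1}$.
\end{proof}

In the rest of this section $p=2^\star-1$. Let
\[
G_0(r)=\frac{(2\sinh\frac r2)^{2-n}}{(n-2)|\mathbb S^{n-1}|}
\]
be the Newton kernel of $\rn$, transplanted conformally to $\bn$. The next lemma explains the definition of $s$ and the difference between the two regimes.

\begin{lemma}\label{mass}
As $r\to0$, $G/G_0=1+(a+o(1))s(r)$, where $a>0$ under \Hp{} and $a<0$ under \Hm.
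\end{lemma}

\begin{proof}
If $\mu=0$, then $G/G_0=1-\tanh^{n-2}\frac r2$. If $n=3$, then $G/G_0=e^{-r\sqrt{1-\la}}/\cosh\frac r2$. In the remaining cases, $L(G-\chi G_0)-\mu\chi G_0\in C_c^\infty$, so $G-G_0=\mu\,G*(\chi G_0)+O(1)$ near $0$. This convolution is asymptotic to a positive multiple of $r^{4-n}$ if $n\ge5$, and of $\log\frac1r$ if $n=4$.
\end{proof}

Put $\eta=\min\{1,s(\eps+r)\}$ for a Euclidean bubble and $\eta=0$ for a hyperbolic one. Define the \emph{self-force}
\[
S(\eps)=\int H\dot F\quad\text{if }(n,\la)\ne(3,1),\qquad S(\eps)=\int E\dot W\quad\text{if }(n,\la)=(3,1).
\]

\begin{lemma}\label{self}
For a Euclidean bubble with $\eps$ small, and with $s=s(\eps)$, the following hold.
\begin{itemize}
\item[(a)] $|H|+|\partial H|\lesssim\eta W$ and $|E|+|\partial E|\lesssim\eta W^p$.
\item[(b)] $\|\eta W^{p-1}\|_{n/2}\lesssim(s+\eps^2)\ell(\eps)$, and
\[
\|\eta W^p\|_{q'}\lesssim\begin{cases}s,&\mu\ne0\text{ or }n\le5,\\ s\,\ell(s),&\mu=0,\ n=6,\\ s^{p/2},&\mu=0,\ n\ge7.\end{cases}
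\]
If $s=\eps^{n-2}$, then also $\|\eta W\|_q\lesssim s^{1/2}$.
\item[(c)] $\pm S(\eps)\approx s$ under $(\mathbf H_\pm)$, and $|S(\eps)-\int E\dot W|\lesssim s^\gamma$. For a translation, $\int E\,\partial W=\int H\,\partial F=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write
\begin{equation}\label{Hsplit}
H=(G-G_0)*F+(G_0*F-V).
\end{equation}
For $r<1$, the last term is minus the transplanted Newton potential of the part of $U_\eps^p$ removed by the cut-off. By Newton's theorem it equals $-b(\eps)\cosh^{2-n}\frac r2$, with $|b|+|\dot b|\lesssim\eps^{\ka+2}$.

On $(0,3]$ we have $|G-G_0|\lesssim k$, where $k(t)=s(t)t^{2-n}$ is one of $t^{4-n}$, $\ell(t)$, $1$, $t$. Also $F+|\partial F|\lesssim\eps^{\ka+2}(\eps+r)^{-n-2}\mathbf 1_{r\le2}$. Hence
\[
k*(F+|\partial F|)\lesssim\eps^\ka k(\eps+r)\approx\eta W\qquad\text{for }r<1.
\]
For $k(t)=t$ this is the triangle inequality. In the other cases, split the integral at $d(x,y)=(\eps+r)/2$ and use that $k$ is non-increasing with $\int_{B(0,R)}k\lesssim R^nk(R)$. This proves the first bound for $r<1$. For $r\ge1$ it is Lemma \ref{one}(c). The second bound follows, because $|t^b-1|\lesssim|t-1|$ on bounded subsets of $[0,\infty)$ for each $b>0$.

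(b) Let $\alpha\in\{2,n-2\}$ be the power of $\eps$ in $s(\eps)$. By Lemma \ref{one}(a), for $b>0$,
\begin{equation}\label{etaint}
\int\eta^bW^q\lesssim\int_\eps^1s(t)^b\Big(\frac\eps t\Big)^n\frac{dt}t\lesssim
\begin{cases}s^b,&\alpha b<n,\\ \eps^n,&\alpha b>n,\\ (s^b+\eps^n)\ell(\eps),&\text{always.}\end{cases}
\end{equation}
Take $b=n/2$, $q'$ and $q$.

(c) The translation integrals vanish by oddness. By \eqref{Hsplit},
\[
\int H\dot F=\iint\dot F(x)\,(G-G_0)(d(x,y))\,F(y)+O(\eps^n).
\]
Rescale by $\eps$ and divide by $s$. By Lemma \ref{mass} and dominated convergence, the result tends to a positive multiple of
\[
\frac a2\,\frac d{d\eps}\Big|_{\eps=1}\iint_{\rn\times\rn}U_\eps^p(x)|x-y|^{\alpha+2-n}U_\eps^p(y)\,dx\,dy.
\]
The double integral is finite, since $-n<\alpha+2-n\le1$, and it is a positive multiple of $\eps^\alpha$. Thus $\pm\int H\dot F\approx s$.

By (a), $E=pV^{p-1}H+O(\eta^2W^p)$, so $E\dot W-H\dot F=O(\eta^2W^q)$. By \eqref{etaint} its integral is $O((s^2+\eps^n)\ell(\eps))$. This is always $o(s)$. If $(n,\la)\ne(3,1)$, then $s\gtrsim\eps^{n-2}$ and it is $O(s^\gamma)$.
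\end{proof}

\section{Interaction of bubbles}\label{s4}

\subsection{Interaction of two supersolutions}

\begin{lemma}\label{super}
Let $A,B\in\HH\cap C^2$ be positive, with $LA,LB\ge0$ and $\nl A+\nl B\lesssim1$. Put $Q=\ip{A,B}$, $M=\max\{A,B\}$ and $m=\min\{A,B\}$. Then
\begin{itemize}
\item[(a)] $\|m\|_q\lesssim Q^{1/2}$;
\item[(b)] $\int M^{q-b}m^b\lesssim Q^b$ for $0<b<q/2$;
\item[(c)] $\nd{M^{p-1}m}\lesssim\zeta(Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $m=A-(A-B)^+=B-(A-B)^-$. Therefore
\[
\nl m^2=Q-\ip{A,(A-B)^-}-\ip{(A-B)^+,B}\le Q,
\]
which gives (a). Let $t=\log(A/B)$ and $D_j=\{j\le t<j+1\}$ for $j\in\mathbb Z$. On $D_j$,
\[
\sqrt{AB}\approx e^{-j/2}\min\{A,e^jB\},\qquad M\approx e^{|j|/2}\sqrt{AB},\qquad m\approx e^{-|j|/2}\sqrt{AB}.
\]
Applying the previous inequality to $A$ and $e^jB$, and using $\|M\|_q\lesssim1$, we get
\[
\|\sqrt{AB}\|_{L^q(D_j)}^2\lesssim\min\{Q,e^{-|j|}\}.
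\]
So the integral in (b) is at most $C\sum_je^{(q/2-b)|j|}\min\{Q,e^{-|j|}\}^{q/2}\lesssim Q^b$.

For (c), the function $w=\sqrt{AB}$ satisfies
\[
\frac{Lw}w=\frac12\Big(\frac{LA}A+\frac{LB}B\Big)+\frac14|\nabla t|^2.
\]
By \eqref{gs}, $\int|\nabla t|^2\phi^2\le4\nl\phi^2$ for $\phi\in C_c^\infty$. Choose $\theta\in C_c^\infty(\mathbb R)$, positive on $[0,1]$, with $\sum_j\theta(\cdot-j)^2=1$. Then
\[
\sum_j\|\phi\|_{L^q(D_j)}^2\lesssim\sum_j\nl{\theta(t-j)\phi}^2
=\nl\phi^2+\int\sum_j\theta'(t-j)^2|\nabla t|^2\phi^2\lesssim\nl\phi^2.
\]
By duality,
\[
\nd{M^{p-1}m}^2\lesssim\sum_j\|M^{p-1}m\|_{L^{q'}(D_j)}^2\lesssim\sum_je^{(p-2)|j|}\min\{Q,e^{-|j|}\}^p\lesssim\zeta(Q)^2.\qedhere
\]
\end{proof}

Let $\sigma=\sum W_i$ have small $\Theta=\Theta(\sigma)$. We write $\partial_k$ for a translation or dilation of the $k$-th bubble. Let $M_1\ge M_2$ be the two largest of the numbers $W_i(x)$, with $M_2=0$ if $N=1$. Put
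\[
I=\sigma^p-\sum_iW_i^p,\qquad f=\sigma^p-L\sigma=I+\sum_iE_i,
\]
so that $\Gamma(\sigma)=\nd f$. For each $k$,
\begin{equation}\label{I}
0\le(\sigma^{p-1}-W_k^{p-1})W_k\le I\approx M_1^{p-1}M_2.
\end{equation}
Hence $|f|+|\partial_kf|\lesssim I+\sum_i\eta_iW_i^p$, and Lemmas \ref{self} and \ref{super} give
\begin{equation}\label{fbound}
\nd I+\nd f+\nd{\partial_kf}\lesssim\sum_{i<j}\zeta(Q_{ij})+\sum_i\|\eta_iW_i^p\|_{q'}\lesssim\Theta^{\gamma/2}.
\end{equation}

\subsection{Derivatives of the interaction}
The number $Q_{ik}$ depends only on the two scales and on $d_{ik}=d(z_i,z_k)$.

\begin{lemma}\label{pair}
Let $W_i,W_k$ be bubbles with $\eps_k\le\eps_i$, and write $d=d_{ik}$ and $Q=Q_{ik}$.
\begin{itemize}
\item[(a)] $Q\approx\eps_k^\ka W_i(z_k)\approx(\eps_i\eps_k)^\ka G(\eps_i+d)$, and $|\partial_iQ|+|\partial_kQ|+|\ip{\partial_iW_i,\partial_kW_k}|\lesssim Q$.
\item[(b)] If $\eps_k$ and $Q$ are small, then $\eps_k\partial_{\eps_k}Q\approx Q$.
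\item[(c)] $|\partial_dQ|\lesssim Q\coth(\eps_i+d)$. If $d/\eps_i$ is large, then $-\partial_dQ\approx Q\coth d$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $Q=\int F_kW_i$. The upper bound is \eqref{mean}. The lower bound holds because $W_i\approx W_i(z_k)$ on $B(z_k,\eps_k)$. The bounds on the derivatives follow from Lemma \ref{one}(c) and Lemma \ref{super}(b) with $b=1$.

We record two consequences. With $B_R=B(z_k,R\eps_k)$, \eqref{mean} and \eqref{green} give
\begin{gather}
\int_{B_R^c}F_kW_i\lesssim R^{-2}Q,\label{tail}\\
\coth(\eps_i+d)\approx1+G(\eps_i+d)^{\frac1{n-2}}\approx1+(\eps_i\eps_k)^{-\frac12}Q^{\frac1{n-2}}.\label{coth}
\end{gather}

(b) Fix $R$ and let $\eps_k+Q\to0$. By \eqref{coth}, $\eps_k\coth(\eps_i+d)\to0$. So $W_i/W_i(z_k)\to1$ uniformly on $B_R$, by Lemma \ref{one}(a). Also $\eps_k^{-\ka}\int_{B_R}\dot F_k$ converges, and its limit tends to a positive constant as $R\to\infty$, because $\int_{\rn}U_\eps^p=\eps^\ka\int_{\rn}U^p$. Taking $R$ large and using \eqref{tail}, we get $\int W_i\dot F_k\approx Q$.

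(c) Let $\vartheta(x)$ be the angle at $z_i$ between $x$ and $z_k$. Moving $z_i$ away from $z_k$ gives
\[
\partial_dQ=\int F_k\,W_i'(r_i)\cos\vartheta.
\]
Let $D=\{r_i\le\min\{1,d/2\}\}$ if $W_i$ is Euclidean and $d\ge\eps_i$, and let $D=\emptyset$ otherwise. Outside $D$ we have $|W_i'|\lesssim W_i\coth(\eps_i+d)$. The set $D$ meets the support of $F_k$ only if $d\le3$, and then
\[
\int_DF_k|W_i'|\lesssim\eps_k^{\ka+2}d^{-n-2}\cdot\eps_i^\ka d\lesssim(\eps_k/d)^2Q\coth d.
\]
This proves the upper bound. If $d/\eps_i$ is large compared with $R$, then $\cos\vartheta\ge\frac12$ and $-W_i'\approx W_i\coth d$ on $B_R$. By \eqref{tail} and the last display, the rest of the integral is $O(R^{-2}Q\coth d)$. Taking $R$ large gives the lower bound.
\end{proof}

\section{Proof of the main stability theorems}\label{s5}

Let $\T$ be the span of all the functions $\partial_kW_k$, and let $\Pi$ be the orthogonal projection of $\HH$ onto $\T^\perp$. For each bubble take $n$ orthonormal translations, and the dilation if there is one. For small $\Theta$, the corresponding functions form a basis of $\T$ whose Gram matrix is bounded and uniformly invertible. This follows from Lemma \ref{pair}(a) and, for the diagonal blocks, from Lemma \ref{self}(a).

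Define the \emph{forces}
\[
\Phi(\partial_k)=\sum_{i\ne k}\partial_kQ_{ik}+\begin{cases}S(\eps_k)&\text{for the dilation,}\\0&\text{for a translation,}\end{cases}
\qquad \Phi=\sup_{k,\,\partial_k}|\Phi(\partial_k)|.
\]
The next two propositions are proved in Sections \ref{s7} and \ref{s8}.

\begin{proposition}[Spectral inequality]\label{spec}
If $\Theta$ is small and $\rho\in\T^\perp$, then
\[
\nl\rho\lesssim\nl{\Pi\big(\rho-L^{-1}(p\sigma^{p-1}\rho)\big)}.
\]
\end{proposition}

\begin{proposition}[Interaction integral estimates]\label{inter}
If $\Theta$ is small, then
\begin{itemize}
\item[(i)] $\Theta^\beta\lesssim\Phi\lesssim\Theta$;
\item[(ii)] $\nd f\lesssim\omega(\Phi)$;
\item[(iii)] $|\int f\,\partial_kW_k-\Phi(\partial_k)|\lesssim\Theta^\gamma$. If $\beta=2$, the left side is also $\lesssim\Theta^{1/2}\Phi$.
\end{itemize}
\end{proposition}

Let $u=\sigma+\rho$ with $\nl\rho\le1$, and put $h=Lu-|u|^{p-1}u$. Then
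\begin{equation}\label{eqrho}
L\rho-p\sigma^{p-1}\rho=h+f+\mathcal N(\rho),\qquad \mathcal N(\rho)=|u|^{p-1}u-\sigma^p-p\sigma^{p-1}\rho.
\end{equation}
Up to a constant, $|\mathcal N(\rho)|$ is bounded by the sum of $\sigma^{p-2}\rho^2$ and $|\rho|^p$ if $p>2$, and by their minimum if $p\le2$. In both cases
\[
\nd{\mathcal N(\rho)}\lesssim\nl\rho^{\min\{p,2\}},\qquad \int|\mathcal N(\rho)|\,\sigma\lesssim\nl\rho^2.
\]
Test \eqref{eqrho} with $Z=\partial_kW_k$. Since $|Z|\lesssim\sigma$ and $LZ-p\sigma^{p-1}Z=-\partial_kf$, \eqref{fbound} gives
\begin{equation}\label{test}
\Big|\langle h,Z\rangle+\int fZ\Big|\lesssim\nl\rho\big(\nl\rho+\Theta^{\gamma/2}\big).
\end{equation}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Let $\tilde\sigma$ be the given sum. Minimize $\nl{u-\sigma}$ over the sums of the same type with $d(z_i,\tilde z_i)\le\tilde\eps_i$ and $\frac12\le\eps_i/\tilde\eps_i\le2$. By Lemma \ref{pair}(a), a minimizer has $\Theta\lesssim\delta$. Since $\nl{\sigma-\tilde\sigma}\le2\delta$, Lemma \ref{match} below shows that it is an interior point when $\delta$ is small. Hence $\rho=u-\sigma\in\T^\perp$ and $\nl\rho\le\delta$. By Proposition \ref{spec} and \eqref{eqrho},
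\begin{equation}\label{rho}
\nl\rho\lesssim\Gamma(u)+\nd f.
\end{equation}

We claim that $\Phi\lesssim\Gamma(u)$. Below, $o(1)$ refers to $\delta\to0$. If $\beta<2$, then \eqref{fbound}, \eqref{test}, \eqref{rho} and Proposition \ref{inter}(iii) give $\Phi\lesssim\Gamma(u)+\Theta^\gamma$. Moreover $\Theta^\gamma=o(1)\Phi$ by (i), since $\gamma>\beta$. If $\beta=2$, then $\omega(t)=t$, so $\nl\rho\lesssim\Gamma(u)+\Phi$ by (ii). Now \eqref{test} and the second part of (iii) give $\Phi\lesssim\Gamma(u)+o(1)\Phi$. This proves the claim.

By (i), (ii) and \eqref{rho}, we conclude that $\Theta^\beta\lesssim\Gamma(u)$ and $\nl\rho\lesssim\omega(\Gamma(u))$.

It remains to treat the two linear cases of Theorem \ref{main1}. If $N=1$, then \eqref{fbound} and Lemma \ref{self}(b) give $\nd f\lesssim\Theta$. The same holds for type $(1,1)$ with $n\ge7$. Indeed, if $\eps$ is the Euclidean scale, then $Q_{12}\lesssim\eps^\ka$ and so $\zeta(Q_{12})\lesssim\eps^{\frac{n+2}4}\le s(\eps)$. In both cases \eqref{rho} gives $\nl\rho\lesssim\Gamma(u)$.
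\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
Otherwise there are $u_m\ge0$ with $\nl{u_m}\le K$ and $\dist(u_m,\M)>m\,\omega(\Gamma(u_m))$. Since $0\in\M$, this forces $\Gamma(u_m)\to0$. Apply Proposition \ref{struwe} below. If at least one bubble appears, Theorem \ref{main1} or \ref{main2} gives a contradiction. If none appears, then $u_m\to0$, and $\nl{u_m}^2\le\Gamma(u_m)\nl{u_m}+C\nl{u_m}^q$ gives $\nl{u_m}\lesssim\Gamma(u_m)$. This is again a contradiction.
\end{proof}

\section{Localization of a family of bubbles}\label{s6}

In this section and the next we pass to subsequences freely. A \emph{frame} is a sequence $(z_m,\eps_m)$ with either $\eps_m\equiv1$ or, if $p=2^\star-1$, $\eps_m\to0$. The \emph{profile} in this frame of a bounded sequence $\phi_m\in\HH$ is the weak $H^1_{\rm loc}$ limit of
\[
\phi_m\circ\tau_{z_m},\qquad\text{respectively}\qquad y\mapsto(2\eps_m)^\ka\phi_m(\tau_{z_m}(\eps_my)).
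\]
It belongs to $\HH$, respectively $\dot H^1(\rn)$. By Lemma \ref{self}(a), $W_{z_m,\eps_m}$ has profile $U$ in its own frame.

Two sequences of parameters are \emph{equivalent} if $\eps_m/\eps_m'+\eps_m'/\eps_m+d(z_m,z_m')/\eps_m$ is bounded, and \emph{orthogonal} if it tends to infinity. Profiles in equivalent frames differ by an isometry or by a rescaled similarity. By Lemma \ref{one}(a), a sequence of bubbles has profile zero exactly in the frames orthogonal to it. By Lemma \ref{pair}(a), two sequences of bubbles are orthogonal exactly when their interaction tends to zero.

\begin{lemma}\label{match}
Let $\sigma_m$ be sums of a fixed type with $\Theta(\sigma_m)\to0$, and let $\sigma_m'\in\M$ satisfy $\nl{\sigma_m-\sigma_m'}\to0$. Then $\sigma_m'$ has the same type for large $m$. After reordering, $\eps_i'/\eps_i\to1$ and $d(z_i,z_i')/\eps_i\to0$.
\end{lemma}

\begin{proof}
Bubbles have norm $\approx1$ and positive mutual products, so the number of terms of $\sigma_m'$ is bounded. Each term has a non-zero profile in some frame. In that frame $\sigma_m'$, and hence $\sigma_m$, has a non-zero profile. So each term is equivalent to a bubble of $\sigma_m$.

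In the frame of a Euclidean bubble of $\sigma_m$, we find that $U$ is the sum of the profiles of the equivalent terms of $\sigma_m'$. These are Aubin-Talenti bubbles, which have equal norms and positive products. So there is exactly one, and it equals $U$.

In the frame of a hyperbolic bubble of $\sigma_m$, we find that $\calu$ is a sum of bubbles. One of them is hyperbolic, because $L\calu$ does not have compact support. Comparing norms shows that it is the only term.
\end{proof}

The next statement is contained in \cite{BS} (see also \cite{WYY}) under \Hp{} with $\la<\la_1$. The usual argument covers the whole range after one truncation.

\begin{proposition}\label{struwe}
Let $u_m\ge0$ be bounded in $\HH$ with $\Gamma(u_m)\to0$. Along a subsequence there are sums $\sigma_m$ of a fixed type, possibly empty, with $\Theta(\sigma_m)+\nl{u_m-\sigma_m}\to0$.
\end{proposition}

\begin{proof}
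\emph{Step 1: a bounded sequence $\rho_m\in\HH$ with $\|\rho_m\|_q\gtrsim1$ has a non-zero profile in some frame.} We may assume $\rho_m\in C_c^\infty$. A covering by unit balls with bounded overlap gives
\[
\|v\|_q^q\lesssim\sup_z\|v\|_{L^q(B(z,1))}^{q-2}\|v\|_{H^1}^2.
\]
If $\la<\la_1$, apply this to $v=\rho_m$. If $\la=\la_1$, apply it to $v=(|\rho_m|-t)^+$, where $t>0$ is small and fixed. We still have $\|v\|_q\gtrsim1$, because $\rho_m$ is bounded in $L^b$ for $2<b<q$. Also $v$ is bounded in $H^1$, since
\[
\|\nabla v\|_2^2=\ip{|\rho_m|,v}+\la\int|\rho_m|v\le\nl{\rho_m}\|\nabla v\|_2+\la t^{2-q}\|\rho_m\|_q^q.
\]
In both cases we obtain $z_m$ with $\|\rho_m\|_{L^q(B(z_m,1))}\gtrsim1$. If $q<2^\star$, Rellich's theorem gives a non-zero profile. If $q=2^\star$, cut off $\rho_m\circ\tau_{z_m}$ and use the following fact \cite{Ge}: a bounded sequence in $\dot H^1(\rn)$ that does not tend to zero in $L^{2^\star}$ has a non-zero weak limit after suitable translations and dilations.

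\emph{Step 2.} Start from $\sigma_m=0$. Suppose that $\Theta(\sigma_m)\to0$ and that $\rho_m=u_m-\sigma_m$ has profile zero in the frame of each bubble of $\sigma_m$. If $\rho_m\not\to0$ in $L^q$, Step 1 gives a new frame, necessarily orthogonal to the old ones. In it $u_m$ has a non-zero, non-negative profile, which solves \eqref{EL} or $-\Delta u=u^p$. By Theorem \ref{thMS} and \cite{CGS}, this profile is a bubble. Adding the corresponding term to $\sigma_m$ restores the hypothesis.

Since $\ip{\rho_m,W_i}=\int\rho_mF_i\to0$, we have $\nl{u_m}^2\ge\sum_i\nl{W_i}^2+o(1)$. So the process stops. Then $\rho_m\to0$ in $L^q$, and $L\rho_m=(Lu_m-u_m^p)+(u_m^p-\sigma_m^p)+f_m\to0$ by \eqref{fbound}.
\end{proof}

\section{The spectral inequality}\label{s7}

We use a standard blow-up argument; compare \cite{CKW}.

\begin{proof}[Proof of Proposition \ref{spec}]
Let $\mathcal A\rho=\rho-L^{-1}(p\sigma^{p-1}\rho)$. Suppose that along a sequence $\Theta\to0$, $\rho\in\T^\perp$, $\nl\rho=1$ and $\Pi\mathcal A\rho\to0$. By \eqref{fbound}, $\ip{\mathcal A\rho,\partial_kW_k}=-\int\rho\,\partial_kf\to0$. Hence $\mathcal A\rho\to0$.

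Let $\psi$ be the profile of $\rho$ in the frame of $W_k$. A fixed test function in this frame corresponds to a bounded sequence $\phi\in\HH$ with $|\phi|\lesssim W_k$. By \eqref{I} and \eqref{fbound},
\[
\int(\sigma^{p-1}-W_k^{p-1})|\rho\phi|\lesssim\nd I\to0.
\]
So $\psi$ solves the linearized equation at $\calu$ or at $U$. The conditions $\int\rho\,\partial_kF_k=0$ pass to the limit, since the rescaled $\partial_kF_k$ converge in $L^{q'}$.

The kernel of the linearized operator is spanned by the parameter derivatives of the bubble. For $U$ see \cite{BE}, and for $\calu$ see Theorem \ref{nondeg}. Hence $\psi=0$. Rellich's theorem on $B(z_k,R\eps_k)$ and H\"older's inequality outside give $\int W_k^{p-1}\rho^2\to0$ for every $k$. Therefore $1=\ip{\mathcal A\rho,\rho}+p\int\sigma^{p-1}\rho^2\to0$, a contradiction.
\end{proof}

\section{Interaction integral estimates}\label{s8}

We prove the three parts of Proposition \ref{inter} in turn.

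\subsection{A geometric lemma}
The following is a quantitative version of the geometric lemma of \cite{BGKM}, valid at all distances.

\begin{lemma}\label{geo}
Let $z_k,z_l$ realize the diameter of a finite subset of $\bn$. For a point $z_i\ne z_k$ of this set, the angle $\vartheta_i$ at $z_k$ between $z_i$ and $z_l$ satisfies
\[
\cos\vartheta_i\ge\tanh(d_{ik}/2)\coth d_{kl}.
\]
In particular $\cos\vartheta_i\gtrsim1$ if $d_{ik}\gtrsim\min\{1,d_{kl}\}$.
\end{lemma}

\begin{proof}
By the law of cosines,
\[
\cosh d_{ik}\cosh d_{kl}-\sinh d_{ik}\sinh d_{kl}\cos\vartheta_i=\cosh d_{il}\le\cosh d_{kl}.\qedhere
\]
\end{proof}

For the translation of $W_k$ towards $z_l$ we have
\begin{equation}\label{pull}
\partial_kQ_{ik}=-\eps_k\cos\vartheta_i\,\partial_dQ_{ik}.
\end{equation}

\subsection{Proof of (i)}
The bound $\Phi\lesssim\Theta$ follows from Lemmas \ref{self}(c) and \ref{pair}(a). Order the bubbles so that $\eps_1\le\dots\le\eps_N$. For a Euclidean bubble $W_k$,
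\begin{equation}\label{dil}
\Big|S(\eps_k)+\sum_{i>k}\eps_k\partial_{\eps_k}Q_{ik}\Big|\le\Phi+C\sum_{i<k}Q_{ik}.
\end{equation}
By Lemma \ref{pair}(b), each term of the sum on the left is $\approx Q_{ik}$.

\medskip
\noindent\textbf{Case \Hp.} Here $S(\eps_k)\approx s(\eps_k)$. Induction on $k$ in \eqref{dil} shows that every term of $\Theta$ involving a Euclidean bubble is $O(\Phi)$.

Let $J$ be a set of at least two hyperbolic indices such that $Q_{ik}\lesssim\Phi$ unless $i,k\in J$. Choose $k,l\in J$ as in Lemma \ref{geo}. By \eqref{pull} and Lemma \ref{pair}(c), $\partial_kQ_{ik}\approx Q_{ik}$ for all $i\in J\setminus\{k\}$. So these interactions are $O(\Phi)$, and $k$ can be removed from $J$. Iterating gives $\Theta\lesssim\Phi$.

\medskip
\noindent\textbf{Case \Hm.} Since $s$ is increasing, induction in \eqref{dil} now gives
\begin{equation}\label{balance}
Q_{ik}\le C_0\big(\Phi+s(\min\{\eps_i,\eps_k\})\big)\qquad(i\ne k).
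\end{equation}
Suppose that along a sequence $\Theta\to0$ and $\Phi=o(\Theta^\beta)$. Let $\eps=\eps_N$. By \eqref{balance} and the definition of $\beta$,
\begin{equation}\label{scales}
\Theta\approx s(\eps),\qquad \eps+\Theta^{\frac1{n-2}}\approx\Theta^{\beta-1},\qquad s(\eps_i)\lesssim\Theta\,\eps_i/\eps.
\end{equation}
The last bound holds because $s(t)/t$ is non-decreasing.

Pass to a subsequence along which every $Q_{ik}/\Theta$ converges. Call $\{i,k\}$ a \emph{bond} if the limit is positive. By \eqref{dil} with $k=N$, a bond exists. By \eqref{balance} and \eqref{scales}, both ends of a bond have scale $\approx\eps$. Lemma \ref{pair}(a) then gives $d_{ik}/\eps\to\infty$ and $G(d_{ik})\approx\Theta\eps^{2-n}$. By \eqref{green}, all bonds have comparable lengths.

Take a connected component of the graph of bonds with at least two vertices, and choose $k,l$ in it as in Lemma \ref{geo}. Its diameter is comparable to the length of a bond. Let $\partial_k$ be the translation towards $z_l$. If $\{i,k\}$ is a bond, then \eqref{pull}, Lemma \ref{pair}(c), \eqref{coth} and \eqref{scales} give
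\[
\partial_kQ_{ik}\approx\Theta\big(\eps+\Theta^{\frac1{n-2}}\big)\approx\Theta^\beta.
\]
Now let $\{i,k\}$ not be a bond. By \eqref{balance} and \eqref{scales}, either $Q_{ik}\lesssim\Phi$ or $\eps/\eps_i\lesssim\Theta/Q_{ik}$. In the first case $\partial_kQ_{ik}=o(\Theta^\beta)$. In the second, Lemma \ref{pair}(c) and \eqref{coth} give
\[
|\partial_kQ_{ik}|\lesssim Q_{ik}\Big(\eps+(\eps/\eps_i)^{\frac12}Q_{ik}^{\frac1{n-2}}\Big)\lesssim(Q_{ik}\Theta)^{\frac12}\Theta^{\beta-1}=o(\Theta^\beta).
\]
Thus $\Phi(\partial_k)\approx\Theta^\beta$, a contradiction. \qed

\subsection{Proof of (ii)}
By \eqref{fbound}, Lemma \ref{self}(b) and (i), we have $\nd f\lesssim\zeta(\Phi^{1/\beta})$, unless \Hm{} holds with $n=6$ and $\mu=0$. This proves (ii) except in the following cases of \Hm:
\[
\text{(I)}\quad s(\eps)=\eps^{n-2}\ \text{ and }\ n\le6,\qquad\qquad\text{(II)}\quad n=4\ \text{ and }\ \mu<0.
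\]
In these cases $\sigma-V_k$ is nearly constant near $z_k$, and the dilation force controls that constant. For $n=3$ the argument gives the stronger bound
\begin{equation}\label{three}
\|f\|_{q'}\lesssim\Phi\qquad\text{if }\beta=2.
\end{equation}

Fix $k$ and write $\eps,r,s$ for $\eps_k,r_k,s(\eps_k)$. Call $i\ne k$ \emph{strong} if $Q_{ik}>2C_0\Phi$, and \emph{weak} otherwise. Put
\[
\psi=H_k+\sum_{i\text{ strong}}W_i.
\]

\emph{Step 1: the oscillation of $\psi$.} Let $i$ be strong and $\bar\eps=\max\{\eps_i,\eps\}$. By \eqref{balance} and Lemma \ref{pair}(a), $G(\bar\eps+d_{ik})\lesssim1$ in case (I), and $G(\bar\eps+d_{ik})\lesssim\ell(\bar\eps)$ in case (II). Hence $d_{ik}\ge\max\{\bar\eps,2R\}$, where
\[
R=c_0\ \text{ in (I)},\qquad R=c_0\,\ell(\eps)^{-1/2}\ \text{ in (II)},
\]
and $c_0>0$ is a small constant. In both cases $s\approx(\eps/R)^{n-2}$.

On $B=B(z_k,R)$, Lemma \ref{one}(a) gives $W_i+R|\nabla W_i|\lesssim\eps^{-\ka}Q_{ik}\lesssim\eps^{-\ka}s$. By Lemma \ref{self}(a), $|H_k|\lesssim\eps^{-\ka}s$ everywhere. Integrating the radial equation $LH_k=\mu V_k$ gives
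\[
|H_k'|\lesssim r\eps^{-\ka}s+|\mu|\eps^\ka(\eps+r)^{3-n}\quad\text{on }B.
\]
In case (I), either $\mu=0$ or $n=3$. In case (II), $r\,\ell(\eps)^{3/2}\lesssim\log(1+r/\eps)$ on $[0,R]$ by concavity. Therefore, on $B$,
\[
|\psi-\psi(z_k)|\lesssim D:=\begin{cases}\eps^\ka r&\text{in (I)},\\ \eps\log(1+r/\eps)&\text{in (II)}.\end{cases}
\]

\emph{Step 2: the constant.} By the definition of the dilation force, $\int\psi\dot F_k=O(\Phi)$. Also $\int\dot F_k\approx\eps^\ka$. By \eqref{mean} and Lemma \ref{one}(b), $\int_{B^c}(|\psi|+|\psi(z_k)|)F_k\lesssim s(\eps/R)^2$. So $b:=\eps^\ka|\psi(z_k)|$ satisfies
\[
b\lesssim\Phi+\int_BDF_k+s(\eps/R)^2\lesssim\begin{cases}\Phi+\eps^{n-1}&\text{in (I)},\\ \Phi+\eps^2&\text{in (II)}.\end{cases}
\]
By (i), $\eps^{n-1}\lesssim\Phi$ in case (I), and $\eps^2\approx s/\ell(s)\lesssim\xi(\Phi)$ in case (II). Thus $b\lesssim\min\{\Phi,s\}$ in (I), and $b\lesssim\xi(\Phi)$ in (II).

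\emph{Step 3: the norm of $f$.} On the set where $W_k=M_1$,
\[
|f|\lesssim\sum_{i\text{ weak}}W_k^{p-1}W_i+\big(M_2^p+W_k^p\mathbf 1_{B^c}\big)+b\,\eps^{-\ka}W_k^{p-1}\mathbf 1_B+DW_k^{p-1}\mathbf 1_B.
\]
We bound the four terms, restricted to this set.

By Lemma \ref{super}(c), the first has $H^{-1}$ norm $O(\zeta(\Phi))$. For $n=3$ its $L^{q'}$ norm is $O(\Phi)$, by Lemma \ref{super}(b) with exponent $q'$.

By Lemmas \ref{super}(a) and \ref{one}(a), the second has $L^{q'}$ norm $\lesssim\Theta^{p/2}\lesssim\Phi^{\frac{n+2}{2(n-1)}}$.

For the last two, note that $W_k^{p-1}\approx\eps^2(\eps+r)^{-4}$ on $B$. The third has $L^{q'}$ norm $O(b)$ if $n\le5$, and $\lesssim b\,\ell(s)\lesssim\Phi\,\ell(\Phi)$ if $n=6$.

The fourth has $L^{q'}$ norm $O(\eps^2)$ in case (II) and for $n=3$, and $O(\eps^{\frac{n+2}2})$ for $n=5,6$. In case (I) with $n=4$, the Hardy inequality $\int_B\phi^2/r^2\lesssim\nl\phi^2$ bounds its $H^{-1}$ norm by
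\[
C\|\eps^3(\eps+r)^{-2}\|_{L^2(B)}\lesssim\eps^3\ell(\eps)^{1/2}.
\]

Each of these bounds is $O(\xi(\Phi))$. Summing over $k$ proves (ii) and \eqref{three}. \qed

\subsection{Proof of (iii)}
Let $Z=\partial_kW_k$. Use Taylor's formula where $W_k=M_1$, and \eqref{I} where $W_k\le M_2$. Since $\gamma\le\min\{2,p\}$, we obtain
\[
\Big|I-pW_k^{p-1}\sum_{i\ne k}W_i\Big|W_k\lesssim M_1^{p-1}M_2^2+M_1M_2^p\lesssim M_1^{q-\gamma}M_2^\gamma.
\]
By Lemma \ref{super}(b), the integral of this is $O(\Theta^\gamma)$. Since $pW_k^{p-1}Z=\partial_kF_k+\partial_kE_k$, Lemma \ref{self} gives
\[
\Big|\int fZ-\Phi(\partial_k)\Big|\lesssim\Theta^\gamma+\sum_{i\ne j}\int\eta_iW_i^pW_j.
\]
The sum is absent unless $p=2^\star-1$. In that case Lemmas \ref{self}(b) and \ref{super}(b) give, for every $\theta<1$ and every Euclidean $W_i$,
\[
\int\eta_iW_i^pW_j\le\|\eta_iW_i^{p-1}\|_{n/2}\|W_iW_j\|_{q/2}\lesssim(s(\eps_i)+\eps_i^2)\,\ell(\eps_i)\,Q_{ij}^\theta.
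\]
Since $\eps_i^2\lesssim s(\eps_i)^{\min\{2,q/2\}-1}$, this is $O(\Theta^\gamma)$ for $\theta$ close to $1$.

Now let $\beta=2$. Then $\Phi(\partial_k)=\int(\sigma-V_k)\partial_kF_k$. Put $Y=M_2+\eta_kW_k$, so that $\|Y\|_q\lesssim\Theta^{1/2}$. We claim that
\[
|fZ-(\sigma-V_k)\partial_kF_k|\lesssim|f|Y+\sigma Y^p.
\]
This is clear where $W_k\le CY$. Where $W_k>CY$ with $C$ large, it follows from
\[
f=pV_k^{p-1}(\sigma-V_k)\big(1+O(Y/W_k)\big)+O(Y^p),\qquad Z=\partial_kV_k+O(Y).
\]
Integrating, and using \eqref{three}, $p=5$ and (i), we bound the error by $C(\Theta^{1/2}\Phi+\Theta^{5/2})\lesssim\Theta^{1/2}\Phi$. \qed

\section{Optimality of the rates}\label{s9}

As in \cite{DSW,CFL,CKW}, the examples come from a Lyapunov-Schmidt correction.

\begin{lemma}\label{LS}
If $\Theta(\sigma)$ is small, there is $u\ge0$ with $\nl{u-\sigma}\lesssim\Theta^{1/2}$ and $\Gamma(u)\lesssim\Phi+\Theta^\gamma$.
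\end{lemma}

\begin{proof}
The operator $\Pi\mathcal A$ is self-adjoint on $\T^\perp$, so it is uniformly invertible by Proposition \ref{spec}. The map $\mathcal N$ has a small Lipschitz constant near $0$. By \eqref{fbound} and the contraction principle, there is $\rho\in\T^\perp$ with $\nl\rho\lesssim\Theta^{\gamma/2}$ and $\Pi\mathcal A\rho=\Pi L^{-1}(f+\mathcal N(\rho))$.

The residual $h$ of $v=\sigma+\rho$ satisfies $L^{-1}h\in\T$. So \eqref{test} and Proposition \ref{inter}(iii) give $\Gamma(v)\lesssim\Phi+\Theta^\gamma$. Testing $h$ with $v^-\le|\rho|$ gives
\[
\nl{v^-}^2\le\Gamma(v)\nl{v^-}+C\nl\rho^{p-1}\nl{v^-}^2.
\]
Thus $\nl{v^-}\lesssim\Gamma(v)$, and we take $u=v^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We omit the index $m$. Suppose $\Theta(\sigma)+\nl{u-\sigma}\to0$. In computing $\dist(u,\M)$, only sums $\sigma'$ with $\nl{\sigma'-\sigma}\to0$ matter. By Lemma \ref{match}, their parameters are asymptotic to those of $\sigma$. We call such sums \emph{matched}. Since $\Gamma$ is Lipschitz,
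\begin{equation}\label{lip}
\nl{u-\sigma'}\gtrsim|\Gamma(u)-\Gamma(\sigma')|.
\end{equation}

If $\omega_0(t)=t$, take $u=(1+t)\sigma$ with $\Theta(\sigma)\le t^4$ and $t\to0$. Then $\Gamma(u)\approx t$ and $\Gamma(\sigma')\lesssim t^2$, so \eqref{lip} gives the result.

In the other cases $\omega_0=\omega$, $\omega(t)/t\to\infty$ and $\beta<\gamma$. By Lemma \ref{LS} and \eqref{lip}, it suffices to find sums $\sigma$ with $\Theta\to0$ such that
\begin{equation}\label{goal}
\Phi\lesssim\Theta^\beta,\qquad \Gamma(\sigma')\gtrsim\omega(\Theta^\beta)\quad\text{for all matched }\sigma'.
\end{equation}
The resulting $u$ has $\dist(u,\M)>0$, and so $\Gamma(u)>0$ by Theorems \ref{main1} and \ref{main2}.

It is enough to treat two bubbles. Further bubbles can be added so that all new terms in $\Theta$ are at most $\Theta^6$. This changes $\Phi$ and $\Gamma(\sigma')$ by $O(\Theta^3)$, by Lemma \ref{self} and by Lemma \ref{super} applied to the pairs among $W_1+W_2,W_3,\dots,W_N$.

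\medskip
\noindent\textbf{Choice of $\sigma$.} Under \Hp{} we have $p\le2$, and the bound on $\Phi$ is automatic. If $N_1\ge2$, take two hyperbolic bubbles at distance $d\to\infty$. If $N_2\ge2$, take two Euclidean bubbles of scale $\eps\to0$ at distance $d=\eps^{\frac{n-4}{n-2}}$. For type $(1,1)$ with $n=6$, take concentric bubbles.

Under \Hm{} take two Euclidean bubbles of scale $\eps\to0$ at distance $d$. Their dilation forces are equal. By Lemmas \ref{self}(c) and \ref{pair}(b) and continuity, they vanish for some $d$ with $Q_{12}\approx s(\eps)$. The translation forces are then $O(\Theta^\beta)$, by Lemma \ref{pair}(c) and \eqref{coth}. Here $d\approx1$ if $\mu=0$, and $d\approx\eps^{\frac{n-4}{n-2}}$ if $\mu<0$ and $n\ge5$.

In all cases $Q_{12}\approx\Theta$.

\medskip
\noindent\textbf{The lower bound.} From now on $W_1,W_2,f$ refer to the matched sum $\sigma'$. To a ball $B_j$ of radius $r_j/10$, with $r_j\le1$, we attach the function $\phi_j\ge0$ equal to $r_j^{-\ka}$ times a standard bump on $B_j$. For $J$ disjoint balls, $\nl{\sum\pm\phi_j}\approx\sqrt J$.

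\emph{(a) \Hp{} with $p\le2$, or \Hm{} with $n\ge6$ and $\mu<0$.} There are $J\approx\ell(\Theta)$ disjoint balls on which $W_1W_2\approx\Theta r_j^{-2\ka}$. For two hyperbolic bubbles, take $r_j=1$ and centres along the segment $[z_1,z_2]$. Otherwise, let $W_1$ be Euclidean and take centres at distance $r_j=2^j\eps$ from $z_1$, with $r_j\le d/2$ (or $r_j\le1$ in the concentric case). If $p=2$, testing $I=2W_1W_2$ with $\sum\phi_j$ gives $\nd I\gtrsim\Theta\sqrt J$. If $p<2$, then $W_1\approx W_2$ on one of the balls, and its $\phi_j$ gives $\nd I\gtrsim\Theta^{p/2}$. Since $\nd{E_i}\lesssim\Theta$, we obtain $\nd f\gtrsim\zeta(\Theta)\approx\omega(\Theta^\beta)$.

\emph{(b) \Hm{} with $\mu=0$ and $n\ge5$.} Take a ball of fixed radius at bounded distance from $z_1$, outside the supports of $F_1$ and $F_2$. There $f=(W_1+W_2)^p\approx\eps^{\frac{n+2}2}$. So $\nd f\gtrsim\eps^{\frac{n+2}2}\approx\xi(\Theta^\beta)$.

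\emph{(c) \Hm{} with $\mu=0$ and $n=4$.} Let $x\mapsto\hat x$ be the reflection in the hyperplane through $z_1$ orthogonal to $[z_1,z_2]$. Centre $B_j$ on this segment at distance $r_j=2^j\eps\le c_0$ from $z_1$, with $c_0$ small. The functions $W_1$ and $F_1$ are even, and $F_2=O(\eps^3)$ near $z_1$. By Lemma \ref{one}(a), $W_2(x)-W_2(\hat x)\gtrsim\eps r_j$ on $B_j$. Hence, on $B_j$,
\[
f(x)-f(\hat x)\ge3W_1^2\big(W_2(x)-W_2(\hat x)\big)-C\eps^3\gtrsim\eps^3r_j^{-3}.
\]
Testing with $\sum_j(\phi_j(x)-\phi_j(\hat x))$ gives $\nd f\gtrsim\eps^3\ell(\eps)^{1/2}\approx\xi(\Theta^\beta)$.

\emph{(d) \Hm{} with $(n,\la)=(3,1)$, or with $n=4,5$ and $\mu<0$.} Here $\mu\ne0$ and $\xi(\Theta^\beta)\approx\eps^2\gg\Theta^2$. On $B(z_1,\eps)$ the function $\psi=H_1+W_2$ is $O(\Theta\eps^{-\ka})$. So on this ball
\[
f=pV_1^{p-1}\psi+O(\Theta^2\eps^{-\ka-2}),\qquad L\psi=\mu V_1+O(\Theta^2\eps^{-\ka-2}).
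\]
Let $\phi$ be attached to $B(z_1,\eps/10)$. Then $\nl{V_1^{1-p}L\phi}\lesssim1$, and
\[
\int f\,V_1^{1-p}L\phi=p\mu\int V_1\phi+O(\Theta^2).
\]
Since $\int V_1\phi\approx\eps^2$, we get $\nd f\gtrsim\eps^2$.

This proves \eqref{goal} in all cases.
\end{proof}

\appendix
\section{Non-degeneracy at the bottom of the spectrum}

\begin{theorem}\label{nondeg}
Assume \Hp. The solutions $\phi\in\HH$ of $L\phi=p\,\calu^{p-1}\phi$ are the linear combinations of $\calu'(r)\,x_j/|x|$, $1\le j\le n$.
\end{theorem}

For $\la<\la_1$ this is the theorem of Ganguly and Sandeep \cite{GS}. For $\la=\la_1$ we linearize a uniqueness argument based on a generalized Pohozaev function, in the manner of Shioji and Watanabe \cite{SW}.

\begin{proof}[Proof for $\la=\la_1$]
Write $u=\calu$ and $g=\sinh^{n-1}r$. Let $v\not\equiv0$ be a coefficient of $\phi$ of degree $l$. Lemma \ref{decay} applies to $v$.

\emph{Degrees $l\ge1$.} The function $y=-u'$ is positive, since $(gu')'<0$, and it solves the equation of degree one. Therefore
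\[
\big(g(v'y-vy')\big)'=\big(l(l+n-2)-(n-1)\big)\frac{g\,vy}{\sinh^2r}.
\]
The Wronskian $g(v'y-vy')$ vanishes at $0$ and, by Lemma \ref{decay}, at $\infty$. For $l=1$, $v$ is thus a multiple of $y$. For $l\ge2$, integrating up to the first positive zero of $v$, or to $\infty$, gives a contradiction.

\emph{Degree $0$.} We may assume $v(0)>0$. The equations for $u$ and $v$ give $\int_0^\infty gu^pv\,dr=0$, so $v$ changes sign. Since $u$ is an extremal, the form $\nl\psi^2-p\int u^{p-1}\psi^2$ is non-negative on $u^\perp$. If $v$ had two zeros, a non-zero combination of its restrictions to the first two nodal domains would be a null vector of this form in $u^\perp$. It would then be a compactly supported solution of the linearized equation, which is impossible. So $v$ has exactly one zero, and $w=v/u$ satisfies
\begin{equation}\label{mono}
gu^2w'=-(p-1)\int_0^rgu^pv\,dt=(p-1)\int_r^\infty gu^pv\,dt<0.
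\end{equation}

Let $\theta=\frac{(n-1)(p-1)}{p+3}\in(0,1]$, $a=\sinh^\theta r$ and $b=\frac2{p-1}a'$. Define
\[
P=g\Big(\frac a2u'^2+buu'+\frac{\la a-b'}2u^2+\frac a{p+1}u^{p+1}\Big).
\]
We have $(ga)'=(p+1)gb$ and $ag'/g-a'=2b$. With these identities, the equation for $u$ gives $P'=Ku^2$, where
\[
K=\frac g2\big((p-1)\la b-\Delta_{\bn}b\big)=\frac{gb}2\Big(\frac{(p-1)\theta^2}4+\frac{(1-\theta)(\theta+n-3)}{\sinh^2r}\Big)>0.
\]
The second equality uses $\la=\la_1$. Since $P(0)=0$, we get $P>0$ on $(0,\infty)$.

Let $P_1$ be the derivative of $P$ with respect to $u$ in the direction $v$. The linearized equation gives $P_1'=2Kuv$. Put
\[
X=P_1-2wP=guw'(au'+bu)+\frac{p-1}{p+1}\,g\,a\,u^{p+1}w.
\]
Then $X(0)=0$ and $X'=-2w'P>0$. On the other hand, Lemma \ref{decay} and \eqref{mono} give
\[
|X|\lesssim e^{\theta r-\frac{(n-1)(p-1)}2r}\to0\qquad\text{as }r\to\infty.
\]
This contradiction shows that $\phi$ has no radial component.
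\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} A. Bahri, \emph{Critical points at infinity in some variational problems}, Pitman Res. Notes Math. Ser. 182, Longman, 1989.

\bibitem{BGKM1} M. Bhakta, D. Ganguly, D. Karmakar and S. Mazumdar, \emph{Sharp quantitative stability of Poincar\'e-Sobolev inequality in the hyperbolic space and applications to fast diffusion flows}, Calc. Var. Partial Differential Equations 64 (2025), Paper 23.

\bibitem{BGKM} M. Bhakta, D. Ganguly, D. Karmakar and S. Mazumdar, \emph{Sharp quantitative stability of Struwe's decomposition of the Poincar\'e-Sobolev inequalities on the hyperbolic space: Part I}, Adv. Math. 479 (2025), 110447; arXiv:2211.14618.

\bibitem{BS} M. Bhakta and K. Sandeep, \emph{Poincar\'e-Sobolev equations in the hyperbolic space}, Calc. Var. Partial Differential Equations 44 (2012), 247--269.

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

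\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CKW} Haixia Chen, S. Kim and J. Wei, \emph{Sharp quantitative stability estimates for the Brezis-Nirenberg problem}, arXiv:2506.07602.

\bibitem{CFL} Hua Chen, Y. L. Fan and X. Liao, \emph{Sharp stability of $\Delta u-u+|u|^{p-1}u$ near a finite sum of ground states}, arXiv:2412.07530.

\bibitem{CFM} G. Ciraolo, A. Figalli and F. Maggi, \emph{A quantitative analysis of metrics on $\rn$ with almost constant positive scalar curvature, with applications to fast diffusion flows}, Int. Math. Res. Not. (2018), 6780--6797.

\bibitem{DSW} B. Deng, L. Sun and J. Wei, \emph{Sharp quantitative estimates of Struwe's decomposition}, Duke Math. J. 174 (2025); arXiv:2103.15360.

\bibitem{DFP} B. Devyver, M. Fraas and Y. Pinchover, \emph{Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon}, J. Funct. Anal. 266 (2014), 4422--4489.

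\bibitem{FG} A. Figalli and F. Glaudo, \emph{On the sharp stability of critical points of the Sobolev inequality}, Arch. Ration. Mech. Anal. 237 (2020), 201--258.

\bibitem{GS} D. Ganguly and K. Sandeep, \emph{Nondegeneracy of positive solutions of semilinear elliptic problems in the hyperbolic space}, Commun. Contemp. Math. 17 (2015); arXiv:1304.3216.

\bibitem{Ge} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. 3 (1998), 213--233.

\bibitem{MS} G. Mancini and K. Sandeep, \emph{On a semilinear elliptic equation in $\mathbb H^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 635--671.

\bibitem{SW} N. Shioji and K. Watanabe, \emph{A generalized Poho\v{z}aev identity and uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$}, J. Differential Equations 255 (2013), 4448--4475.

\bibitem{St} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. 187 (1984), 511--517.

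\bibitem{WYY} J. Wei, Z. Yan and Z. Yang, \emph{Sharp stability for mixed bubbles on hyperbolic space}, arXiv:2610.15920.

\end{thebibliography}

\end{document}
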